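\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\begin{document}
\title{Photocount statistics of a random medium at arbitrary counting time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the full statistics of the radiation emitted by an absorbing or
amplifying random medium for any counting time, to leading order in the number
of modes. The random-matrix problem is reduced to the maximization of a concave
function. For a chaotic cavity the solution is an explicit quadrature, which
covers the whole crossover from black-body statistics to the known long-time
limit. For a weakly absorbing disordered slab we find every factorial cumulant
in closed form at times below the absorption time. When an amplifying cavity
approaches the laser threshold at fixed counting time, the effective number of
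degrees of freedom vanishes linearly rather than quadratically, and the
factorial cumulants exceed those of a black body by Catalan numbers.
\end{abstract}
\maketitle

How strongly thermal photons are seen to bunch depends on how long one counts
them. The distribution $P(n)$ of the number of counts in a time $t$ is encoded
in the generating function of the factorial cumulants $\kappa_p$,
\begin{equation}
F(\xi)=\ln\sum_n(1+\xi)^nP(n)=\sum_{p\geq1}\kappa_p\xi^p/p!.
\end{equation}
A black body that radiates into $N$ modes, in a bandwidth
$\delta\omega\gg1/t$, has \cite{Man95}
\begin{equation}
F=-\nu\ln(1-\xi f),\qquad
\kappa_p=\bar n\,(p-1)!\,(\bar n/\nu)^{p-1}.\label{black}
\end{equation}
Here $f$ is the Bose-Einstein function, $\bar n=\nu f$ is the mean count, and
$\nu=Nt\delta\omega/2\pi$ is the number of degrees of freedom. For other
sources one defines an effective number $\nu_{\rm eff}=\bar n^2/\kappa_2$. A
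source that stores its radiation for some time has a less trivial dependence on
$t$. For a single mode this dependence is known completely \cite{Bed66}.

A random medium stores radiation in many overlapping modes. Beenakker
\cite{Bee98} expressed $F$ through the scattering matrix for very short and for
very long counting times. He evaluated the long-time formula for a disordered
slab and a chaotic cavity with $N\gg1$, and found that $\nu_{\rm eff}<\nu$. At
intermediate times $F$ is given by a determinant that couples all frequencies
\cite{Bee99}, so that $\kappa_p$ involves a correlator of $2p$ scattering
matrices at $p$ frequencies. Mishchenko, Patra, and Beenakker \cite{Mis01}
computed the case $p=2$ for a diffusive medium. To our knowledge the calculation
has not been carried further. Can one find the entire distribution at
intermediate times? We show here that one can.

There are three reasons to ask. The long-time regime of a weakly absorbing slab
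starts only at the absorption time, which leaves a wide range of shorter times
undescribed. The relaxation time of a random laser diverges at threshold, so any
given measurement leaves the long-time regime as the threshold is approached.
The third reason concerns method. Time-dependent counting statistics of
electrons is usually treated by a stochastic path integral \cite{Pil03}, which
has given, for example, the frequency dependence of the third cumulant
\cite{Nag04}. That approach takes semiclassical noise sources as its input. A
related classical description has been obtained for quantum particles with
hopping amplitudes that are random in time \cite{Alb26}. We derive a variational
principle of this kind directly from coherent scattering by static disorder.

We first set up the general theory, using the stroboscopic form of random-matrix
theory \cite{strobo}. The medium is a network of chaotic cells. Cell $j$ mixes
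$M$ modes by a unitary matrix $U_j$. The $U_j$ are drawn independently from the
Haar measure and do not change in time \cite{COE}. The cells are joined by
directed links $l$ with $N_l=w_lM$ modes. At each cell the $w_l$ of the incoming
links add up to one, as do those of the outgoing links. One link with $N$ modes
leads from cell 1 to an ideal detector, and another brings vacuum from the
waveguide into cell 1. The limit $N\to\infty$ is taken first, at fixed $w_l$.

Passage through a link takes a time $\tau_0$. The bandwidth of the model is
therefore $\delta\omega=2\pi/\tau_0$, and $\nu=Nt/\tau_0$. We take $f$ constant
over this band. On entering a cell the intensity is multiplied by
$\eta=1-\tau_0/\tau_{\rm a}$, with $\tau_{\rm a}$ the absorption time. The
amplitudes that leave the cells at step $s$ obey
\begin{equation}
a_s=U(\sqrt\eta\,Wa_{s-1}+e_s),\label{map}
\end{equation}
where $U=\bigoplus_jU_j$ and the partial permutation matrix $W$ describes the
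links between cells. In normally ordered averages the sources $e_s$ act as
independent complex Gaussian variables of variance $d=(1-\eta)f$
\cite{Bee98,Bee99}. A linear amplifier has $\eta>1$ and $f\leq-1$, so $d>0$ in
both cases. The medium is empty at time $-t_0$, and photons are counted from $0$
to $t$. The stationary state is the limit $t_0\to\infty$.

It is convenient to treat $s$ as a matrix index. Let $R$ be $\sqrt\eta\,W$ times
the delay by one step. Let $X$ be $\xi$ times the projector onto the detected
modes and the counting interval. Then $a=(U^\dagger-R)^{-1}e$ and
$e^F=\langle\exp(a^\dagger Xa)\rangle$. Causality gives $\det(1-UR)=1$, so the
Gaussian average can be written as
\begin{equation}
e^{-F}=\det({\cal U}-{\cal Y}),\qquad
{\cal U}=\begin{pmatrix}U^\dagger&0\\0&U\end{pmatrix},\qquad
{\cal Y}=\begin{pmatrix}R&d\\X&R^\dagger\end{pmatrix}.\label{det}
\end{equation}

To remove $U$ from this determinant, we assign to each cell two matrices
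$x_j,y_j$ that act on the time index only. Their direct sums $x,y$ commute with
$U$. With the definitions
\begin{equation}
\Sigma=\begin{pmatrix}0&x\\y&0\end{pmatrix},\qquad
{\cal Z}=(1-{\cal Y}\Sigma)^{-1}({\cal Y}-\Sigma),
\end{equation}
we have ${\cal U}\Sigma{\cal U}=\Sigma$, and hence
$({\cal U}-{\cal Y})(1+\Sigma{\cal U})=(1-{\cal Y}\Sigma)({\cal U}-{\cal Z})$.
Taking determinants gives the exact decomposition
\begin{align}
F&={\cal S}-\ln\det(1-{\cal U}^{-1}{\cal Z}),\label{split}\\
{\cal S}&=\ln\det(1-xy)-\ln\det(1-{\cal Y}\Sigma)\nonumber\\
&=\ln\det(1-xy)-\ln\det(1-Xx)
-\ln\det\bigl(1-[d+Rx(1-Xx)^{-1}R^\dagger]y\bigr).\label{action}
\end{align}
The term ${\cal S}$ is not random and is proportional to $N$. Its variation is
$\delta{\cal S}=\Tr{\cal Z}(1-\Sigma^2)^{-1}\delta\Sigma$. It is therefore
stationary precisely when the two off-diagonal blocks of ${\cal Z}$ are
traceless within each cell, for each pair of times \cite{trick}.

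At $\xi=0$ there is a stationary point with $y=0$, where $x_j$ equals the
average of $d+RxR^\dagger$ over the modes of cell $j$. This is the equation of
radiative transfer. The linearized stationarity conditions are invertible there,
since they determine $\delta y$ by recursion backward in time and then
$\delta x$ by recursion forward in time. The stationary point thus has a unique
analytic continuation to small $\xi$, which we insert into Eq.~(\ref{split}).

With this choice the last term of Eq.~(\ref{split}) is negligible. To see this,
expand it as $\sum_m m^{-1}\Tr({\cal U}^{-1}{\cal Z})^m$. At $\xi=0$ the matrix
${\cal Z}$ is block triangular with diagonal blocks $R$ and $R^\dagger$. Then
${\cal U}^{-1}{\cal Z}$ is nilpotent, with an index independent of $N$. Each
order in $\xi$ is consequently a finite sum of Taylor coefficients of traces
\begin{equation}
\Tr V_1Z_1V_2Z_2\cdots V_mZ_m.
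\end{equation}
Each $V_i$ is one of the $U_j^{\pm1}$. Each $Z_i$ is a non-random $M\times M$
matrix, of the form (fixed matrix)$\,\otimes\,$(unit matrix). Stationarity says
that $\Tr Z_i=0$ whenever $V_{i+1}=V_i^{-1}$. Split the other $Z_i$ into a
traceless part and a multiple of the unit matrix. No $U_j$ then cancels against
its inverse, so in every resulting product nontrivial words in the $U_j^{\pm1}$
alternate with traceless matrices. By Voiculescu's theorem on asymptotic
freeness \cite{Voi91}, the trace of such a product is $o(M)$ with probability
one.

Every $\kappa_p/N$ therefore converges, for a single sample, to the value given
by ${\cal S}$. Moreover, $F=-\sum_i\ln(1-\xi\mu_i)$, where the $\nu$ eigenvalues
$\mu_i\geq0$ of the covariance matrix of the detected field are bounded
uniformly in $N$. By Vitali's theorem $F/N$ converges to an analytic function in
a neighborhood of the whole half-line $\xi\leq0$. The argument so far holds
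equally for a detector with any frequency filter or time gate, since these only
change the time dependence of $X$.

Without a filter the stationarity conditions are solved by matrices that are
diagonal in time, with elements $x_{j,s}$ and $y_{j,s}$. For a link that starts
at cell $j'$ write $x_{l,s}=d+\eta x_{j',s-1}$, and put $x_{l,s}=d$ for the link
from the waveguide. Equation~(\ref{action}) becomes
\begin{equation}
{\cal S}=-N{\sum_s}'\ln(1-\xi x_{1,s})
+M\sum_{j,s}\sum_{l\to j}w_l\ln\frac{1-x_{j,s}y_{j,s}}{1-x_{l,s}y_{j,s}},
\label{local}
\end{equation}
where the prime restricts the sum to the counting interval. Define
$\beta_l=w_l(1-xy)/(1-x_ly)$, suppressing the indices $j,s$. Stationarity in $y$
gives $\sum_l\beta_lx_l=x$. Since $\sum_l\beta_l(1-x_ly)=1-xy$, it also gives
$\sum_l\beta_l=1$. This leads to our central result: for all $\xi\leq0$, up to
terms $o(N)$,
\begin{align}
F(\xi)&=\max_{\beta>0}\Bigl\{-N{\sum_s}'\ln(1-\xi x_{1,s})
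+\sum_{j,s}\sum_{l\to j}N_l\ln(\beta_{l,s}/w_l)\Bigr\},\label{main}\\
x_{j,s}&=\sum_{l\to j}\beta_{l,s}x_{l,s},\qquad
\sum_{l\to j}\beta_{l,s}=1.\label{transfer}
\end{align}
At each instant the medium radiates as a black body with occupation number
$x_{1,s}$. That number obeys a transfer equation with fluctuating weights
$\beta$, and the second term of Eq.~(\ref{main}) is the price of a fluctuation.

To complete the proof, introduce multipliers $\pi$ and $\mu$ for the two
constraints (\ref{transfer}). The stationarity conditions are
\begin{equation}
N_l/\beta_l+\pi x_l=\mu,\qquad
\pi=\eta\sum_{\rm out}\pi'\beta_l+\frac{N\xi}{1-\xi x}.\label{KKT}
\end{equation}
The sum runs over the links that lead to a cell at the next step, with
multiplier $\pi'$. The last term is present only in cell 1 during the count. The
stationary point of Eq.~(\ref{local}) solves these conditions with
$\pi=My/(1-xy)$ and $\mu=M/(1-xy)$, and gives the same value.

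Now $x_{1,s}$ is a polynomial in the $\beta$'s with positive coefficients. For
$\xi\leq0$ the expression in braces is therefore concave in the variables
$\ln\beta$. Relax the normalization to the convex constraint
$\sum_l\beta_l\leq1$. A maximum exists and satisfies Eq.~(\ref{KKT}) with
$\mu\geq0$ and $\pi\leq0$. The first condition gives
$|\pi|\beta_lx_l\leq N_l$. The second then gives $|\pi|x<M$, because
$\eta x<x_l$ on each outgoing link and $|\xi|x<1+|\xi|x$. Hence
$\mu\sum_l\beta_l=M-|\pi|x>0$. The normalization thus holds with equality, and
the Hessian of the Lagrangian with respect to $\ln\beta$ is negative definite.
So the maximum is unique and analytic in $\xi\leq0$. It agrees with ${\cal S}$
near $\xi=0$, which proves Eq.~(\ref{main}) on the entire half-line.

We apply this result first to the semi-infinite absorbing slab. It is
represented by a chain of cells $j=1,2,\ldots$ with $M=2N$, each sending $N$
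modes to either side. With $\beta=\frac12(1\pm b)$, each cell and step
contributes $N\ln(1-b^2)$ to Eq.~(\ref{main}). The mean stationary profile is
$f(1-e^{-\alpha j})$, with $\eta\cosh\alpha=1$. For weak absorption the mean
count per degree of freedom is therefore
$g=\bar n/\nu=f\sqrt{2\tau_0/\tau_{\rm a}}$. Comparison with Ref.~\cite{Bee98}
identifies $\tau_0=\frac83\tau_{\rm s}$, with $\tau_{\rm s}$ the scattering
time. We seek the limit $\tau_{\rm a}\to\infty$ at fixed $t=2K\tau_0$, for any
integer $K\geq1$.

Measure $x$ in units of $g$ and $\pi$ in units of $N/g$, and put $\zeta=\xi g$.
In terms of the gradient $z_{j,s}=\frac12(x_{j+1,s}-x_{j-1,s})$, the equations
are
\begin{align}
x_{j,s+1}&=d/g+\tfrac12\eta(x_{j+1,s}+x_{j-1,s})+\eta b_{j,s}z_{j,s},\qquad
\frac{2b_{j,s}}{1-b_{j,s}^2}=\eta z_{j,s}\pi_{j,s+1},\nonumber\\
\pi_{j,s}&=\tfrac12\eta\sum_\pm(1\mp b_{j\pm1,s})\pi_{j\pm1,s+1}
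+\frac{\delta_{j1}\zeta}{1-\zeta x_{1,s}},\label{slabeq}
\end{align}
with $x_{0,s}=\pi_{0,s}=0$ and the last term present only during the count. To
zeroth order in $\zeta$, the gradient grows monotonically to its stationary
value $\frac12(1+e^\alpha)e^{-\alpha j}\leq1$. For $\eta\to1$ this value tends
to 1, while $d/g\to0$.

The limit can be controlled order by order in $\zeta$. Solve the two recursions
with the $\tau$-step kernel $G_\tau(j,j')$ of a random walk absorbed at $j=0$,
multiplied by $\eta^\tau\leq1$. The terms $bz$ and $b\pi$ and the counting term
enter $z$ and $\pi$ only through the differences
$G_\tau(j+1,j')-G_\tau(j-1,j')$. By the method of images these are $O(1/\tau)$,
and $O(\tau^{-1/2})$ when summed over $j$ or $j'$. At $\sigma$ steps before the
end of the count, the Taylor coefficients then satisfy
\begin{equation}
|z|\leq C,\qquad|\pi|,|b|\leq C/\sigma,\qquad
{\textstyle\sum_j}|\pi|\leq C\sigma^{-1/2},\label{bounds}
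\end{equation}
where $C$ depends on the order and on $K$, but not on $\eta$ or $t_0$. The proof
is by induction on the order. The product $b\pi$ involves only lower orders, so
it is $O(\sigma^{-2})$ and its sum over $j$ is $O(\sigma^{-3/2})$. Up to
constants, its contributions to $|\pi|$ and $\sum_j|\pi|$ are at most
\begin{equation*}
\sum_{\sigma'<\sigma/2}\frac{\sigma'^{-3/2}}{\sigma}
+\sum_{\sigma/2\leq\sigma'<\sigma}\frac{\sigma^{-2}}{\sqrt{\sigma-\sigma'}}
=O(\sigma^{-1}),\qquad
\sum_{\sigma'<\sigma}\frac{\sigma'^{-3/2}}{\sqrt{\sigma-\sigma'}}
=O(\sigma^{-1/2}).
\end{equation*}
The bound on $b$ follows from that on $\pi$. Finally, $bz$ contributes at most a
constant times $\sum_\tau\tau^{-1/2}(\sigma+\tau)^{-1}$ to $|z|$, which closes
the induction. This last sum is the only one that reaches into the remote past,
and it converges. By dominated convergence, each Taylor coefficient of
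$\partial_\zeta F=N\sum_s'x_{1,s}/(1-\zeta x_{1,s})$ has a limit as
$t_0\to\infty$ and then $\eta\to1$. This limit is fixed by the zeroth-order
value $z=1$.

We may therefore compute it from a more convenient problem. Set $\eta=1$ and
$d=0$, and let each initial increment $\rho$ of the profile vary with weight
$-N\phi(\rho)$, where
\begin{equation}
\phi(\rho)=\rho-1-\ln\rho.
\end{equation}
Stationarity gives $|1-1/\rho|\leq\sum_j|\pi|$ at the initial time. In the
induction this adds only $O(t_0^{-1/2})$ to $z$, so the limit is the same.

The space-time lattice consists of two independent sublattices, each with $K$
counting steps. On each link of one sublattice, let $\rho$ be the value of $x$
at the deeper end minus that at the shallower end. These increments behave as
the energies of left-moving and right-moving particles. A right-mover $A$ and a
left-mover $B$, with $\rho_A+\rho_B=2z$, collide to produce a left-mover with
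$\rho_C=(1+b)z$ and a right-mover with $\rho_D=(1-b)z$. The collision has weight
$\ln(\rho_C\rho_D/z^2)$, in units of $N$. At the surface a left-mover is
reflected without change of $\rho$. During the count the reflection has weight
$-\ln(1-\zeta\rho)$.

This is a discrete-time version \cite{Bar25} of the Kipnis-Marchioro-Presutti
model of heat conduction. For $K\to\infty$ our auxiliary problem becomes a
half-line form of the local-time problem of Smith and Meerson \cite{Smi24}. That
continuum problem has recently been solved on the full line, assuming a
mirror-symmetric optimal history \cite{local26}, and we claim no priority for
it. What we add is the connection with photon counting and the solution for
every $K$. We borrow the inverse-scattering strategy of Refs.~\cite{ISM} and
Sklyanin's treatment of boundaries \cite{Skl88}.

Let $\theta$ be the derivative of all later weights with respect to the energy
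$\rho$ of a particle, and put $r=\theta+1/\rho$. Stationarity requires
\begin{equation}
\theta_A=\theta_B,\qquad r_C=r_D=\theta_A+1/z\label{collision}
\end{equation}
in a collision, and $\theta_{\rm before}=\theta_{\rm after}+\zeta/(1-\zeta\rho)$
in a counted reflection. Initially $r=1$, and finally $\theta=0$. By
Eq.~(\ref{collision}), the outgoing $r$ is the $\rho$-weighted mean of the
incoming ones, and the incoming $\theta$ is the $\rho$-weighted mean of the
outgoing ones. Consider the $K$ left-movers that reach the surface during the
count. They have $r=1$ until they meet the first particle reflected during the
count, or until the reflection itself for that first particle. Likewise, the $K$
reflected particles have $\theta=0$ once none of these left-movers remains to be
crossed. The problem thus closes on $K$ particles and does not depend on $t_0$.

Assign to each particle a projector $\Pi$, and to the surface a matrix
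${\cal B}$ that depends on a free parameter $\lambda$,
\begin{equation}
\Pi=\rho\begin{pmatrix}1\\r\end{pmatrix}\begin{pmatrix}-\theta&1\end{pmatrix},
\qquad{\cal B}=1-2\lambda\zeta{\cal N},\qquad
{\cal N}=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation}
Equation~(\ref{collision}) implies $\Pi_A\Pi_B=\Pi_A$, $\Pi_C\Pi_D=\Pi_D$, and
$\Pi_A+\Pi_B=\Pi_C+\Pi_D$. Therefore
\begin{equation}
(\lambda+\Pi_A)(\lambda-1+\Pi_B)=\lambda(\lambda-1+\Pi_A+\Pi_B)
=(\lambda-1+\Pi_C)(\lambda+\Pi_D),\label{bulk}
\end{equation}
and the same holds with $A\leftrightarrow B$ and $C\leftrightarrow D$. A counted
reflection $\Pi\to\Pi'$ satisfies
\begin{equation}
(\lambda+\Pi){\cal B}(\lambda-1+\Pi)=(\lambda-1+\Pi'){\cal B}(\lambda+\Pi').
\label{wall}
\end{equation}
It suffices to check this for $\theta_{\rm after}=0$, because a shift of
$\theta$ by $\vartheta$ conjugates $\Pi$ by $1+\vartheta{\cal N}$, which
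commutes with ${\cal B}$. Both sides then equal
\begin{equation*}
\lambda\begin{pmatrix}\lambda(1-2\zeta\rho)-1&2\rho(1-\zeta\rho)\\
-2\zeta\lambda^2&\lambda(1-2\zeta\rho)+1\end{pmatrix}.
\end{equation*}
Repeated use of Eqs.~(\ref{bulk}) and (\ref{wall}) relates the $K$ incoming
projectors $\Pi_i$, which have $r=1$, to the $K$ outgoing projectors $\Pi_i'$,
which have $\theta=0$:
\begin{align}
{\cal T}&=(\lambda+\Pi_K)\cdots(\lambda+\Pi_1)\,{\cal B}\,
(\lambda-1+\Pi_1)\cdots(\lambda-1+\Pi_K)\nonumber\\
&=(\lambda-1+\Pi'_1)\cdots(\lambda-1+\Pi'_K)\,{\cal B}\,
(\lambda+\Pi'_K)\cdots(\lambda+\Pi'_1).
\end{align}

The first line gives $(1,-1){\cal T}(1,1)^{\rm T}=2\zeta\lambda^{2K+1}$, and the
second gives $(0,1){\cal T}(1,0)^{\rm T}=-2\zeta\lambda^{2K+1}$. These are the
off-diagonal elements of ${\cal T}$ in the basis $(1,0)^{\rm T}$,
$(1,1)^{\rm T}$. Since $\det{\cal T}=\lambda^{2K}(\lambda^2-1)^K$, the diagonal
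element $Q(\lambda)=(1,-1){\cal T}(1,0)^{\rm T}$ divides the polynomial
\begin{equation}
\lambda^{2K}\bigl[(\lambda^2-1)^K-4\zeta^2\lambda^{2K+2}\bigr].\label{poly}
\end{equation}
At large $\lambda$ we use $\Pi{\cal N}+{\cal N}\Pi={\cal N}+\rho$ to find
\begin{equation}
Q=\lambda^{2K}\bigl[2\zeta\lambda+1-2\zeta{\textstyle\sum_i}\rho_i
+O(1/\lambda)\bigr].
\end{equation}
The roots of $Q$ thus add up to $\sum_i\rho_i-1/(2\zeta)$. At $\zeta=0$ one has
$Q=\lambda^K(\lambda-1)^K$. For small $\zeta$ the nonzero roots of $Q$ are
therefore the $K$ roots $\lambda_1,\ldots,\lambda_K$ of the polynomial
(\ref{poly}) near 1, and its root $\lambda_0$ near $-1/(2\zeta)$.

The sum of $\rho\theta$ over the $K$ particles is conserved in their collisions
and drops by $\zeta\rho/(1-\zeta\rho)$ in each reflection. It starts at
$\sum_i(\rho_i-1)$ and ends at zero. Adding the two sublattices, we obtain
\begin{equation}
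\frac{\zeta\,\partial_\zeta F}{2N}=\sum_{i=1}^K(\rho_i-1)
=\Bigl(\lambda_0+\frac1{2\zeta}\Bigr)+\sum_{i=1}^K(\lambda_i-1).
\end{equation}
Both terms follow from Lagrange inversion. For the first, $u=1/\lambda_0$ solves
$u=-2\zeta(1-u^2)^{-K/2}$. This gives the odd powers $\zeta^p$, multiplied by
$2^p/p$ times the coefficient of $u^{p+1}$ in $(1-u^2)^{-Kp/2}$. For the second,
the numbers $v=1-\lambda_i^{-2}$ are the $K$ small solutions of
$v^K(1-v)=4\zeta^2$. This gives the even powers, multiplied by $2^p/p$ times the
coefficient of $v^{Kp/2-1}$ in $(1-v)^{-(p+3)/2}$. The two cases combine into
one formula for all factorial cumulants,
\begin{equation}
\kappa_p=\bar n\,(p-1)!\Bigl(\frac{2\bar n}{\nu}\Bigr)^{p-1}
\frac{\Gamma[\frac12(pK+p+1)]}{\Gamma(\frac12pK+1)\,\Gamma[\frac12(p+3)]}.
\label{slabK}
\end{equation}
For $K\gg1$ the time step drops out:
\begin{equation}
\frac{\kappa_p}{\bar n}=\frac{(p-1)!\,f^{p-1}}{\Gamma[\frac12(p+3)]}
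\Bigl(\frac{2pt}{\tau_{\rm a}}\Bigr)^{(p-1)/2},\qquad
\tau_{\rm s}\ll t\ll\tau_{\rm a}.\label{slab}
\end{equation}
In this regime $\nu_{\rm eff}/\nu=\frac12\sqrt{3\pi\tau_{\rm s}/t}$ is
independent of the absorption rate. The case $p=2$ provides a check. The excess
noise spectrum of Ref.~\cite{Mis01} is
$(f\bar n/t)[1+{\rm Re}\sqrt{1-i\Omega\tau_{\rm a}}]^{-1}$. Its high-frequency
tail gives $\kappa_2=\frac83f\bar n\sqrt{t/\pi\tau_{\rm a}}$, in agreement with
Eq.~(\ref{slab}).

The chaotic cavity is our other application, and here the absorption rate can be
arbitrary. There is a single cell, with a link of $M-N$ modes that returns to
it. The mean dwell time is $\tau_{\rm dwell}=\tau_0/\epsilon$, with
$\epsilon=N/M$. We measure time in units of $\tau_{\rm dwell}$ and define
$T=t/\tau_{\rm dwell}$ and $\gamma=\tau_{\rm dwell}/\tau_{\rm a}$. Then
$M=\nu/T$ is the number of cavity modes in the band. With $\beta=\epsilon k$ for
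the link from the waveguide, the price per step in Eq.~(\ref{main}) is
$N\ln k+(M-N)\ln[(1-\epsilon k)/(1-\epsilon)]$. For a small opening,
$\epsilon\to0$, this tends to $-N\phi(k)$, and
\begin{equation}
\frac FM=\max_k\Bigl\{-\int_0^T\!ds\,\ln(1-\xi x)
-\int_{-\infty}^T\!ds\,\phi(k)\Bigr\},\qquad
\dot x=\gamma(f-x)-kx.\label{cavity}
\end{equation}
The function $k(s)$ is a fluctuating escape rate. We will construct a stationary
history for every $\xi<0$ and $T>0$, which is the maximum by concavity. The same
history justifies the limit $\epsilon\to0$. As a trial function it bounds the
discrete maximum from below. An upper bound follows if one replaces the first
term of Eq.~(\ref{main}), which is concave in $\ln(1-\epsilon k)$, by its
tangent plane at this history and maximizes at each step separately. Both bounds
are Riemann sums with the limit (\ref{cavity}).

With a multiplier $\pi$ for the rate equation, stationarity in $k$ gives
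$1/k=1+\pi x$. We trade $x$ for $c=\gamma(f-x)/x$ and $k$ for $v=c/k$. The
Hamiltonian $H=-\ln(1-\xi x)-\phi(k)+\pi\dot x$ and the rate equation become
\begin{equation}
H=V(c)+\phi(v),\qquad
V(c)=\ln\frac{c+\gamma}{c+\gamma-\gamma f\xi}-\phi(c),\qquad
\dot c=c(c+\gamma)(1/v-1).\label{ham}
\end{equation}
Before the count $\xi$ is absent. The history starts at $c=v=1$, so it has $H=0$
and $\phi(v)=\phi(c)$. During the count $H$ has another constant value $E$. At
the end $\pi=0$, so $k=1$ and again $\phi(v)=\phi(c)$. It follows that
$E=-\ln(1-\xi x)$ at both ends of the counting interval. The occupation number
returns to the value it had at the start of the count, at which $c$ equals
\begin{equation}
c_0=\gamma f\xi/(1-e^{-E})-\gamma.
\end{equation}

For $\xi<0$ the function $V$ is strictly concave on $c\geq1$, with $V'(1)>0$ and
a maximum $V_{\max}$. Take $E$ between $V(1)$ and $V_{\max}$. Let $c_1$ be the
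smallest root above 1 of $V(c)=E$, so that $1<c_0<c_1$. Let $v_-<1<v_+$ be the
two roots of $\phi(v)=E-V(c)$. Before the count, $c$ rises from 1 to $c_0$ with
$v<1$. During the count it continues to $c_1$ on the branch $v_-$ and returns to
$c_0$ on the branch $v_+$. The duration of this excursion is
\begin{equation}
T=\int_{c_0}^{c_1}\frac{dc}{c(c+\gamma)}
\Bigl(\frac1{1-v_-}+\frac1{v_+-1}\Bigr).\label{time}
\end{equation}
It tends to zero as $E\to V(1)$ and diverges logarithmically as
$E\to V_{\max}$. Every $T$ is therefore attained, and only once, because the
maximum is unique. The derivative of Eq.~(\ref{cavity}) with respect to $T$ is
the integrand at the end point, which equals $E$. Hence
\begin{equation}
F(\xi)=\frac\nu T\int_0^TE(T')\,dT'.\label{Fcavity}
\end{equation}

Equations~(\ref{time}) and (\ref{Fcavity}) give the counting statistics of the
cavity for all $T$ and $\gamma$. The mean count is
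$\bar n=\nu f\gamma/(1+\gamma)$. For $T\to0$ one finds
$F=\nu V(1)=-\nu\ln(1-\xi\bar n/\nu)$, a black body with all $\nu$ degrees of
freedom. For $T\to\infty$ one finds $F=\nu V_{\max}$. The variance follows most
quickly from the quadratic part of Eq.~(\ref{cavity}), in which $k-1$ acts as
white noise of unit strength. The relative fluctuation of $x$ then has the
correlator $e^{-\Delta|s-s'|}/(2\Delta)$, with $\Delta=1+\gamma$, so that
\begin{equation}
\frac{\nu}{\nu_{\rm eff}}=1+\frac1{\Delta^2}
\Bigl(1-\frac{1-e^{-\Delta T}}{\Delta T}\Bigr).\label{nueff}
\end{equation}
For $T\to\infty$ this reproduces the ratio
$\nu_{\rm eff}/\nu=(1+\gamma)^2/(\gamma^2+2\gamma+2)$ of Ref.~\cite{Bee98}. A
check beyond the variance is the limit $\gamma\to0$ at fixed $\gamma f\xi$. The
condition $V'=0$ then reads $c^2-(1+\gamma f\xi)c+2\gamma f\xi=0$. Its branch
points $\gamma f\xi=3\pm2\sqrt2$ match the edges of the scattering-strength
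density found there.

Amplified spontaneous emission is obtained by changing the sign of $\gamma$ and
taking $f\leq-1$. The solution used only $\gamma f>0$ and $\Delta>0$, so it
holds up to the laser threshold, where $\Delta=1-\gamma$ vanishes. The long-time
theory gives $\nu_{\rm eff}=\Delta^2\nu$ near threshold, but
Eq.~(\ref{nueff}) shows that this requires $T\gg1/\Delta$. At fixed counting
time one finds instead
\begin{equation}
\nu_{\rm eff}=2(1-\gamma)M.\label{linear}
\end{equation}
This is linear in the distance to threshold and independent of $t$.

The whole distribution simplifies in this limit. Let $\Delta\to0$ at fixed $T$
and fixed $\xi\bar n/\nu_{\rm eff}$, and let $m$ be the ratio of $x(0)$ to its
mean $\bar n/\nu$. Then $c_0-\gamma=\Delta/m$, and $E=\xi m\bar n/\nu$ to
leading order. The interval from $c_0$ to $c_1$ has length $O(\Delta^2)$. Over
it $E-V$ falls linearly from $\frac12(c_0-1)^2$ to zero, with slope of magnitude
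$|\xi|m^2\bar n/(\nu\Delta)$, and $v_\pm=1\pm\sqrt{2(E-V)}$.
Equation~(\ref{time}) reduces to
\begin{equation}
m=1+(\xi\bar n/\nu_{\rm eff})\,m^2,
\end{equation}
which generates the Catalan numbers $C_q=(2q)!/[q!(q+1)!]$. Since
$\bar n/\nu_{\rm eff}$ is proportional to $T$, Eq.~(\ref{Fcavity}) gives
\begin{equation}
\kappa_p=C_{p-1}\,\bar n\,(p-1)!\,(\bar n/\nu_{\rm eff})^{p-1}.\label{catalan}
\end{equation}
Compared with a black body (\ref{black}) of the same mean and variance, the
third factorial cumulant is twice as large and the fourth is five times as
large. As in Ref.~\cite{Bee98}, the cavity must remain far enough below
threshold for the amplification to be linear.

To conclude, the variational principle (\ref{main}) determines the photocount
statistics of a network of chaotic scatterers at every counting time, where
previously the two limits and the variance were known. We have solved it
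completely for the cavity, and for the slab at times short compared to the
absorption time. For the slab at $t\simeq\tau_{\rm a}$ the principle still
applies, but we have not found a closed form. All results are of leading order
in $N$. They do not include localization, sample-to-sample fluctuations, or the
rare samples that lase below the mean threshold.

The reduction of the number of degrees of freedom turns out to be a dynamical
effect. A cavity observed for less than its relaxation time, away from
threshold, has the statistics of a black body. The excess noise builds up as the
detector follows the slow fluctuations of the stored radiation. By varying the
counting time on a single sample, one can therefore measure both the excess
noise and the relaxation time behind it. Near the laser threshold, the ratio
$\kappa_3\bar n/\kappa_2^2=4$, against 2 for a black body, offers a test that is
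independent of the gain, the population inversion, and the detection
efficiency.

\end{document}
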